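\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Examp}[thm]{Example}
\newtheorem*{defn}{Definition}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mt}{\mathtt t}
\newcommand{\ms}{\mathtt s}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\se}{\mathsf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\uw}{\underline w}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\DStd}{\mathsf{DStd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}

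\begin{document}

\title{Bases of simple modules of Hecke algebras beyond two columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Boeck, Evseev, Lyle and Speyer asked for a natural set of standard tableaux labelling a basis of the simple module $D^\la$ of a Hecke algebra, and found one when $\la$ has two columns and the characteristic is zero. We give an explicit rule for three columns in characteristic zero, at every root of unity, and we prove that their two-column tableaux label a basis in every characteristic. We then show that the general problem has no efficient combinatorial solution unless the polynomial hierarchy collapses. Indeed, deciding whether a weight space of $D^\la$ is non-zero in characteristic $p$ is at least as hard as counting modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH_n$ be the Iwahori--Hecke algebra of $\mathfrak S_n$ over a field $K$ of characteristic $p\ge0$, with a parameter $\xi$ of quantum characteristic $e\ge2$. When $e=p$, this is $K\mathfrak S_n$. We identify $\cH_n$ with the cyclotomic KLR algebra $R_n^{\Lambda_0}$ as in~\cite{BK09}. It then has weight idempotents $1_{\bi}$ for $\bi\in(\Z/e\Z)^n$, and each Specht module $S^\la$ has a basis $\{v^\mt\mid\mt\in\Std(\la)\}$ of homogeneous weight vectors, which depends on a choice of reduced expressions. For $e$-restricted $\la$, the head $D^\la$ of $S^\la$ is simple.

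Call a subset of $\Std(\la)$ \emph{basic} if the corresponding vectors $v^\mt$ map to a basis of $D^\la$ for every choice of reduced expressions. A basic set has the same $q$-character as $D^\la$. Basic sets exist by linear algebra, and the problem is to describe one combinatorially.

De Boeck, Evseev, Lyle and Speyer~\cite{DELS} studied this problem for $\la_1\le2$. They found a basic set for $p=0$. For $p>0$ they defined a set $\DStd_{e,p}(\la)$ and proved that it has the right $q$-character. They also showed that a natural extension of their approach fails for the four-column partition $(4,3,1)$.

Our first result settles the three-column case in characteristic zero. In \S\ref{SSRule} we define a set $\DStd_e(\la)$ for $\la_1\le3$. To test a tableau, one reads its path in the $\mathfrak{sl}_3$ alcove geometry once, backwards, while updating four bits.

\begin{thm}\label{TThree}
Let $p=0$ and $e\ge2$. If $\la$ is $e$-restricted and $\la_1\le3$, then $\DStd_e(\la)$ is basic.
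\end{thm}

The same method turns the character identity of~\cite[Theorem 1.2]{DELS} into a basis theorem.

\begin{thm}\label{TTwo}
Let $p>0$. If $\la$ is $e$-restricted and $\la_1\le2$, then $\DStd_{e,p}(\la)$ is basic.
\end{thm}

One would most like such a rule for all $\la$, $e$ and $p$. Our third result is an obstruction to this, even for ungraded characters. Write $|\varphi|$ for the size of a Boolean formula $\varphi$ and $\#\varphi$ for its number of satisfying assignments. In complexity statements, $e$ and all partitions are written in unary.

\begin{thm}\label{THard}
There are a polynomial $f$ and a polynomial-time algorithm with the following property. Given a Boolean formula $\varphi$, a prime $p$ and an integer $e\ge f(|\varphi|+\log p)$, the algorithm returns an $e$-restricted partition $\la$ and a residue sequence $\bi$ such that, for Hecke algebras of characteristic $p$ and quantum characteristic $e$,
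\[
1_{\bi}D^\la\ne0\iff p\nmid\#\varphi.
\]
\end{thm}

The class $\#\mathsf P$ consists of the functions that count objects recognisable in polynomial time. It is the usual formalisation of `having a combinatorial interpretation', see~\cite{IPP}.

\begin{corollary}\label{CHard}
\begin{enumerate}[(i)]
\item If the function $(p,\la,\bi)\mapsto\dim1_{\bi}D^\la$ for symmetric groups lies in $\#\mathsf P$, then $\mathsf P^{\#\mathsf P}=\mathsf{NP}$. In particular, the polynomial hierarchy then equals $\mathsf{NP}$.
\item Fix any prime $p$. If the function $(e,\la,\bi)\mapsto\dim1_{\bi}D^\la$ for Hecke algebras over $\overline{\mathbb F}_p$ lies in $\#\mathsf P$, then the polynomial hierarchy collapses to its second level.
\end{enumerate}
Hence, unless the hierarchy collapses, in neither setting can a polynomial-time test on $(e,\mt)$ select subsets of $\Std(\la)$ with the characters of the modules $D^\la$.
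\end{corollary}

The rules in Theorems~\ref{TThree} and~\ref{TTwo} are polynomial-time tests. The corollary concerns rules that are uniform in $e$ and in the number of columns. It does not exclude a rule for one fixed pair $(e,p)$, for a bounded number of columns, or for $p=0$. We leave these cases open, apart from those covered by the two theorems.

\smallskip
We now describe related work. Two-row modules in characteristic zero were constructed by Welsh~\cite{We}. In positive characteristic, dimensions of simple Temperley--Lieb modules are given in~\cite{A19}, and the submodules of the cell modules are determined in~\cite{MSS} using mixed Jones--Wenzl idempotents. The point of Theorem~\ref{TTwo} is that it concerns the standard vectors $v^\mt$ themselves. Path bases are also known for unitary simple modules~\cite{BNS} and for the blob algebra in characteristic zero~\cite{Mi}. Three-column decomposition numbers in characteristic zero are known, see~\cite{GW,S97}, but they do not say which $v^\mt$ form a basis. We select tableaux by leading terms for a total order, as in~\cite[\S3.3]{HM15}, and we use the description of cell modules by tilting modules from~\cite{AST}.

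The proof of Theorem~\ref{THard} is inspired by Williamson's counterexamples to James's conjecture~\cite{W17}. From there we take the idea of encoding an intersection number in a bilinear form by bringing a succession of fresh strands up to a block. See~\cite{Hex} for recent work on prescribed torsion in such forms. Ikenmeyer, Pak and Panova~\cite{IPP} obtained a collapse statement of the above kind for squares of ordinary character values. We know of no earlier one for modular characters.

\smallskip
Section~\ref{SPrelim} constructs a basic set for every $\la$ by a backward recursion along paths. Sections~\ref{STwo} and~\ref{SThree} solve this recursion for two and three columns. Section~\ref{SMany}, which uses only \S\ref{SSSpecht}, proves Theorem~\ref{THard} and Corollary~\ref{CHard}. We write $[a,b]=\{c\in\Z\mid a\le c\le b\}$ and $s_r=(r,r+1)$, and $\la'$ is the conjugate of $\la$.

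\section{Specht modules, tilting modules and paths}\label{SPrelim}

Our statements are unaffected by extending scalars, so we take $K$ to be algebraically closed.

\subsection{Specht modules}\label{SSSpecht}
Our conventions are those of~\cite[\S2]{DELS}. The node $(a,b)$ has content $b-a$, and its residue is its content modulo $e$. The tableau $\mt^\la$ is filled along rows, $d(\mt)\mt^\la=\mt$, and $v^\mt=\psi_{d(\mt)}v^\la$. The weight space $1_{\bi}S^\la$ has a basis indexed by the set $\Std(\la,\bi)$ of standard tableaux with residue sequence $\bi$.

The module $S^\la$ has a symmetric bilinear form for which the KLR generators $1_{\bi},y_r,\psi_r$ are self-adjoint, and $D^\la=S^\la/\rad S^\la$. All other composition factors of $S^\la$ are of the form $D^\nu$ with $\nu\lhd\la$.

Let $H_r$ be the Hecke generators, with $(H_r-\xi)(H_r+1)=0$. The Murphy basis of $S^\la$ consists of the vectors $m^\mt=H_{d(\mt)}v^\la$. By~\cite[Proposition 4.5]{BKW11}, for any choice of reduced expressions,
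\begin{equation}\label{ETri}
v^\mt\in K^\times m^\mt+\langle m^\ms\mid\ms\rhd\mt\rangle_K.
\end{equation}

\subsection{Tensor space}
Fix $k\ge2$ and $\zeta\in K$ with $\zeta^{-2}=\xi$. Let $U$ be Lusztig's quantum group $U_\zeta(\mathfrak{sl}_k)$. Its natural module $V$ has a basis $u_1,\dots,u_k$ of weights $\eps_1,\dots,\eps_k$ in $X=\Z^k/\Z(1,\dots,1)$.

We call $x\in X$ \emph{dominant} if $x_1>\dots>x_k$, and we put $\rho=(k-1,\dots,1,0)$. For dominant $x$, let $\Delta(x)$, $\nabla(x)$ and $T(x)$ be the Weyl, dual Weyl and indecomposable tilting modules of highest weight $x-\rho$. Let $\chi(x)=\ch\nabla(x)$. We use the following standard facts, see~\cite{A03,D98,DPS}.

\begin{enumerate}[(T1)]
\item $\operatorname{Ext}^1(\Delta(x),\nabla(y))=0$. Tilting modules are determined by their characters and are closed under tensor products. The module $V$ is tilting, and $\chi(x)\ch V$ is the sum of those $\chi(x+\eps_j)$ for which $x+\eps_j$ is dominant.
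\item The module category splits according to the orbits on $X$ of the affine Weyl group, which is generated by the reflections in the \emph{walls} $x_i-x_j\in e\Z$. We call the resulting summands \emph{blocks}.
\item The algebra $\cH_n$ surjects onto $\End_U(V^{\otimes n})$. If $\la$ is an $e$-restricted partition of $n$ with $\la_1\le k$, then $T(\rho+\la')$ is a summand of $V^{\otimes n}$.
\end{enumerate}

In (T3) we let $H_r$ act on factors $r,r+1$ as $-\zeta^{-1}$ times the usual braiding. It has eigenvalue $\xi$ on $\zeta$-antisymmetric tensors. It sends $u_a\otimes u_b$ to a non-zero multiple of $u_b\otimes u_a$ plus a multiple of $u_a\otimes u_b$.

For a tilting module $T$, put $\sS_x(T)=\Hom_U(\Delta(x),T)$. This is the space of highest weight vectors of weight $x-\rho$ in $T$, and its dimension is the multiplicity $(T:\nabla(x))$.

Order words in $[1,k]^n$ by the last letter at which they differ. The \emph{leading word} of a non-zero element of $V^{\otimes n}$ is the greatest $c_1\dots c_n$ such that $u_{c_1}\otimes\dots\otimes u_{c_n}$ occurs in it. The \emph{column word} of $\mt$ has as its $r$th letter the column containing $r$.

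\begin{lemma}\label{LTensor}
Let $\la$ be a partition of $n$ with $\la_1\le k$. There is an isomorphism $S^\la\cong\sS_{\rho+\la'}(V^{\otimes n})$ under which the leading word of each $v^\mt$ is the column word of $\mt$.
\end{lemma}

\begin{proof}
Let $\omega_m$ be the $\zeta$-antisymmetrisation of $u_1\otimes\dots\otimes u_m$. Then $z_\la=\omega_{\la_1}\otimes\omega_{\la_2}\otimes\cdots$ is a highest weight vector of weight $\la'$.

We first find the leading word of $H_{d(\mt)}z_\la$. Suppose that $n$ occupies the node $A$, in column $j$, of $\mt$, and that $r$ occupies $A$ in $\mt^\la$. Then $H_{d(\mt)}=H_{d(\ms)}H_{n-1}\cdots H_r$, where $\ms$ is $\mt$ with $n$ deleted. In every term of $z_\la$, the $r$th letter is at most $j$ and all later letters are less than $j$. So $H_{n-1}\cdots H_rz_\la$ is a non-zero multiple of $z_{\la\setminus A}\otimes u_j$, plus terms whose last letter is less than $j$. By induction, the leading word of $H_{d(\mt)}z_\la$ is the column word of $\mt$.

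Work for a moment over $\Z[\zeta^{\pm1}]$ with $\zeta$ an indeterminate. Both $S^\la$ and $\cH_nz_\la$ are torsion-free quotients of the permutation module $M^\la$. Over the field of fractions they are the same simple module, by Schur--Weyl duality, and it occurs once in $M^\la$. Thus the two quotients coincide.

Specialising gives a homomorphism $m^\mt\mapsto H_{d(\mt)}z_\la$ over $K$. It is injective because the leading words are distinct, and it is onto $\sS_{\rho+\la'}(V^{\otimes n})$ by counting dimensions with (T1). Finally, $\ms\rhd\mt$ implies that $\ms$ has a smaller column word than $\mt$, so we may apply~\eqref{ETri}.
\end{proof}

\subsection{A recursion along paths}
We regard $\sS_x$ as a functor on tilting modules. For a subfunctor $W\subseteq\sS_x$, put
\[
[W;T]=\dim\sS_x(T)/W(T).
\]
This is additive in $T$. By (T1), every map from $\Delta(x)$ to a tilting module extends to $T(x)$. As $\sS_x(T(x))$ is one-dimensional, it follows that
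\begin{equation}\label{EHead}
[W;T(x)]=0\ \Longrightarrow\ W=\sS_x.
\end{equation}

Let $\sR_x(T)$ consist of the $f\in\sS_x(T)$ such that $gf=0$ for all $g\colon T\to T(x)$. This defines a subfunctor. An endomorphism of $T(x)$ that is non-zero on $\Delta(x)$ is invertible. Hence $[\sR_x;T]$ is the multiplicity of $T(x)$ as a summand of $T$.

For $W\subseteq\sS_x$, define
\[
(\partial_jW)(T)=\Big\{t_j\in T\ \Big|\ \sum_{i\le j}t_i\otimes u_i\in W(T\otimes V)\text{ for some }t_1,\dots,t_{j-1}\in T\Big\}.
\]
The spaces $\langle u_1,\dots,u_j\rangle$ are stable under the positive Borel subalgebra, so each such $t_j$ is a highest weight vector or zero. Thus $\partial_jW$ is a subfunctor of $\sS_{x-\eps_j}$ if $x-\eps_j$ is dominant, and is zero otherwise. The spaces $(\partial_jW)(T)$ are the layers of a filtration of $W(T\otimes V)$. Together with (T1), this gives
\begin{equation}\label{EBranch}
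[W;T\otimes V]=\sum_{j\,:\,x-\eps_j\text{ dominant}}[\partial_jW;T].
\end{equation}
In particular, $\partial_j\sS_x=\sS_{x-\eps_j}$.

Let $\mt\in\Std(\la)$ have column word $c_1\dots c_n$. Its \emph{path} is given by $\pi(r)=\rho+\eps_{c_1}+\dots+\eps_{c_r}$ and consists of dominant points. Define subfunctors $W_r\subseteq\sS_{\pi(r)}$ by
\[
W_n=\sR_{\pi(n)},\qquad W_{r-1}=\partial_{c_r}W_r.
\]
Let $\cB(\la)$ be the set of $\mt$ for which $[W_0;K]=1$, where $K=T(\rho)$ is the trivial module. If some $W_r$ is zero, then $\mt\in\cB(\la)$. If some $W_r$ equals $\sS_{\pi(r)}$, then $\mt\notin\cB(\la)$.

\begin{prop}\label{PBasic}
If $\la$ is $e$-restricted, then $\cB(\la)$ is basic.
\end{prop}

\begin{proof}
Put $x=\rho+\la'$. By (T3), $\sR_x(V^{\otimes n})$ is a proper submodule of $S^\la=\sS_x(V^{\otimes n})$. Any element outside it can be mapped to a generator of $\sS_x(T(x))$, and from there to any element of $S^\la$. By (T3) again, it therefore generates $S^\la$. Hence $\sR_x(V^{\otimes n})=\rad S^\la$.

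Unwinding the definition, $W_0(K)\ne0$ exactly when the column word of $\mt$ is the leading word of an element of $\rad S^\la$. By Lemma~\ref{LTensor}, the remaining $v^\mt$ span a complement to $\rad S^\la$.
\end{proof}

\section{Partitions with two columns}\label{STwo}

Let $k=2$ and $p>0$, and identify $x\in X$ with $x_1-x_2$. Paths then start at $1$, so they are shifted by $1$ from those of~\cite{DELS}. A tableau is \emph{$f$-irregular} if there are $r<n$ and $m\ge1$ such that
\begin{equation}\label{EIrr}
\pi(r)=mf\quad\text{and}\quad(m-1)f<\pi(s)<mf\ \text{ for all }s>r.
\end{equation}
By definition, $\DStd_{e,p}(\la)$ consists of the standard $\la$-tableaux that are not $ep^z$-irregular for any $z\ge0$.

Write $\chi(y)=(Z^y-Z^{-y})/(Z-Z^{-1})$. Expand $y\ge1$ as $y_0+\dots+y_l$, where $0\le y_0<e$, where $y_i=a_iep^{i-1}$ with $0\le a_i<p$ for $i\ge1$, and where $y_l\ne0$. Donkin's formula~\cite[\S3.4]{D98} reads
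\begin{equation}\label{EDonkin}
\ch T(y)=\chi(y_l)\prod_{i<l,\ y_i\ne0}(Z^{y_i}+Z^{-y_i}).
\end{equation}

\begin{lemma}\label{LWindow}
Let $f=ep^z$, $m\ge1$ and $J=[mf,(m+1)f-1]$. If $y\in J$, then every summand $T(y')$ of $T(y)\otimes V$ satisfies $y'\in J$ or $f\mid y'$. If $f\mid y'$ and $f\nmid x$, then $\sS_x(T(y'))=0$.
\end{lemma}

\begin{proof}
The second assertion is immediate from~\eqref{EDonkin}. By unitriangularity, it follows that the $\ch T(y')$ with $f\mid y'$ have the same span as the $\chi(y')$ with $f\mid y'$.

For $0\le d<f$, formula~\eqref{EDonkin} gives $\ch T(mf+d)=\sigma_d\ch T(mf)$, where $\sigma_d$ is a monic symmetric Laurent polynomial of degree $d$. Now $(Z+Z^{-1})\sigma_d$ is a linear combination of $\sigma_0,\dots,\sigma_{f-1}$ and $Z^f+Z^{-f}$. Moreover, $(Z^f+Z^{-f})\ch T(mf)$ lies in the span just described. The first assertion follows, because tilting characters are linearly independent.
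\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTwo}]
Suppose that $\mt$ satisfies~\eqref{EIrr} with $f=ep^z$. We claim that $[W_s;T(y)]=0$ for all $y\in J$ and $r\le s\le n$. This holds for $s=n$, since $\pi(n)\notin J$. If it holds for some $s>r$, then $f\nmid\pi(s)$, so~\eqref{EBranch} and Lemma~\ref{LWindow} give
\[
[W_{s-1};T(y)]\le[W_s;T(y)\otimes V]=0.
\]
This proves the claim. Taking $s=r$ and $y=mf$, we obtain $W_r=\sS_{\pi(r)}$ from~\eqref{EHead}. So $\mt\notin\cB(\la)$.

Thus $\cB(\la)\subseteq\DStd_{e,p}(\la)$. Both sets have $\dim D^\la$ elements, by Proposition~\ref{PBasic} and~\cite[Theorem 1.2]{DELS}, so they are equal.
\end{proof}

\section{Partitions with three columns}\label{SThree}

In this section $k=3$ and $p=0$.

\subsection{The rule}\label{SSRule}
We use the coordinates $(x_1-x_2,x_2-x_3)$, and call their sum the \emph{height}. A path starts at $(1,1)$. An entry in column $1$, $2$ or $3$ gives the step $(1,0)$, $(-1,1)$ or $(0,-1)$ respectively.

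The walls are the lines on which one coordinate, or the height, is a multiple of $e$. They cut the plane into \emph{vertices}, open \emph{edges} and open triangular \emph{alcoves}. We consider only those in the closed positive quadrant, whose two half-axes form the \emph{boundary}. An edge is \emph{inner} if it is not on the boundary. The side \emph{above} an edge is the side into which $(1,1)$ points. Each alcove has one \emph{horizontal} edge, of constant height. It \emph{points up} or \emph{down} according as its third vertex, the \emph{apex}, is higher or lower than this edge.

The two alcoves adjacent to an inner edge $E$ form a rhombus. Let $R(E)$ be its set of four vertices. This set has a unique lowest element, the \emph{bottom}, and a unique highest element, the \emph{top}. A \emph{marking} of $E$ is a function $\beta\colon R(E)\to\{0,1\}$.

Each step of a path either runs along a wall or has its interior in a single alcove. Every step into or out of a vertex runs along a wall.

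\begin{defn}
We accept or reject a standard tableau with at most three columns, and with path $\pi$, as follows.
\begin{enumerate}[(R1)]
\item If $\pi(n)$ is a vertex, or if $\pi$ meets no wall, accept. Otherwise let $s$ be the last time at which $\pi$ is on a wall, and let $E$ be the edge containing $\pi(s)$. If $\pi(n)$ lies in the alcove below $E$, reject. If not, mark the bottom of $R(E)$ with $1$ and the other three vertices with $0$.
\end{enumerate}
Suppose now that $\pi(s)$ lies on an edge $E$ with marking $\beta$. Let $r<s$ be the previous time at which $\pi$ is on a wall.
\begin{enumerate}[(R1)]
\setcounter{enumi}{1}
\item If $\pi(r)$ is a vertex, let $v$ be that vertex. If there is no such time $r$, let $v=(0,0)$. In both cases $v\in R(E)$. Accept if $\beta(v)=1$, and reject otherwise.
\item If $\pi(r)\in E$, keep the marking and continue from time $r$.
\item Otherwise there is an alcove $abc$ with $E=ac$ and $\pi(r)\in E'=ab$. Write $R(E)=\{a,b,c,\bar b\}$ and $R(E')=\{a,b,c,\bar c\}$. Continue from time $r$ with the marking $\beta'$ of $E'$ given by $\beta'(b)=\beta(b)$, $\beta'(\bar c)=\beta(a)$ and
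\[
\big(\beta'(a),\beta'(c)\big)=
\begin{cases}
\big(\beta(\bar b),\,\beta(c)\big)&\text{if $a$ is on the boundary};\\
\big(\beta(a),\,\max\{\beta(a),\beta(c)\}\big)&\text{if it is not, and $abc$ points down};\\
\big(\beta(a),\,\min\{\beta(a),\beta(c)\}\big)&\text{if it is not, and $abc$ points up}.
\end{cases}
\]
\end{enumerate}
The set of accepted $\la$-tableaux is denoted by $\DStd_e(\la)$.
\end{defn}

\begin{Examp}
Let $e=2$ and $\la=(3,2,1,1)$, so that $\dim S^\la=35$. Every path ends at $(3,2)$, and initially only $(2,2)$ is marked $1$. The $16$ paths arriving from the vertex $(2,2)$ are accepted. For the $10$ paths arriving from $(4,1)$, rule (R4) gives the zero marking, so they are rejected. For the $9$ paths arriving from $(3,3)$, it again marks only $(2,2)$ with $1$. Four of these pass through the vertex $(4,2)$ and are rejected, and continuing the rule accepts the other five. Hence $\dim D^\la=21$.
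\end{Examp}

\subsection{Tilting characters}
The characters in this subsection are known, but we derive them in the form that we need.

Vertices fall into three orbits under the affine Weyl group, called \emph{types}. The type of an edge is the pair of types of its endpoints. The orbit of a point on an edge contains exactly one point on each edge of the same type.

Let $\mathcal N$ be the antispherical module. It is the free $\Z[q,q^{-1}]$-module on the alcoves. We identify an inner edge $E$ with $A^++qA^-$, where $A^+$ and $A^-$ are the alcoves above and below it.

For each edge type $\tau$ there is a Kazhdan--Lusztig generator $\theta_\tau$. Let $E$ be the edge of type $\tau$ of an alcove $A$. Then $A\theta_\tau$ is $0$ if $E$ is on the boundary. Otherwise it is $E$ if $A$ is below $E$, and $q^{-1}E$ if $A$ is above $E$. The bar involution of $\mathcal N$ inverts $q$, fixes the lowest alcove $A_0$ and commutes with each $\theta_\tau$. Let $\underline N_A$ be the unique bar-invariant element of $A+\sum_Bq\Z[q]B$.

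We use Soergel's character formula~\cite{S97,S98}; for type $A$ and arbitrary $e$, see also~\cite{VV99} and~\cite[\S7]{LT}. Let $x^+$ be the alcove containing $x+\eta\rho$ for small $\eta>0$. The formula states that, for dominant $x,y$ in the same orbit, $(T(y):\nabla(x))$ is the coefficient of $x^+$ in $\underline N_{y^+}$ at $q=1$.

We also use the consequence of the quantum Steinberg tensor product theorem that $\nabla(v)$ is simple for every dominant vertex $v$. By (T1) and (T2), the blocks of vertices are therefore semisimple, and $\nabla(v)=T(v)$ is injective.

For $v\in R(E)$, let $d(v,E)$ be $0$ if $v$ is the bottom, $2$ if $v$ is the top, and $1$ otherwise. Two vertices are \emph{$\tau$-mates} if they are joined by a boundary edge of type $\tau$. The two boundary edges at a boundary vertex have different types, so a vertex has at most one $\tau$-mate. Define
\[
G^\tau_v=\sum q^{d(v',E)}E,
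\]
where the sum is over inner edges $E$ of type $\tau$ and over $v'\in R(E)$ equal to $v$ or to its $\tau$-mate. No $R(E)$ of type $\tau$ contains both members of a pair of $\tau$-mates.

Exactly one term of $G_v^\tau$ has exponent $0$. Its edge, the \emph{leading edge}, has a higher midpoint than all the others. Every inner edge is the leading edge of exactly one of these elements.

\begin{lemma}\label{LPivot}
Denote the three vertex types by $\mathsf a,\mathsf b,\mathsf c$, and put $\tau'=\{\mathsf a,\mathsf b\}$ and $\tau=\{\mathsf a,\mathsf c\}$. Let $a,b,c$ be any vertices of types $\mathsf a,\mathsf b,\mathsf c$, with $a$ not on the boundary. Then
\[
G^{\tau'}_a\theta_\tau=(q+q^{-1})G^\tau_a,\qquad
G^{\tau'}_b\theta_\tau=G^\tau_b,\qquad
G^{\tau'}_c\theta_\tau=G^\tau_c+\sum_{a'}G^\tau_{a'},
\]
where $a'$ runs over the neighbours of $c$ of type $\mathsf a$ that are not on the boundary.
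\end{lemma}

\begin{proof}
We compare the coefficients of an arbitrary inner edge of type $\tau$, which we now call $E=ac$. Write $R(E)=\{a,c,b_-,b_+\}$, where $acb_-$ points down and $acb_+$ points up. Write $R(ab_\pm)=\{a,c,b_\pm,c_\pm\}$. The neighbours of $a$ of type $\mathsf c$ are among $c,c_-,c_+$.

Only the edges $ab_\pm$ contribute to the coefficient of $E$. The coefficient of $E$ in $(ab_\pm)\theta_\tau$ is $q^{\delta_\pm}$, where $\delta_\pm=\pm1$ if $a$ is the apex of $acb_\pm$, and $\delta_\pm=0$ otherwise. This gives the following exponents.
\[
\begin{array}{c|c|c|c}
\text{position of }a&d(\cdot,E)&\delta_-+d(\cdot,ab_-)&\delta_++d(\cdot,ab_+)\\
\text{in }R(E)&\text{on }(a,c,b_-,b_+)&\text{on }(a,c,b_-,c_-)&\text{on }(a,c,b_+,c_+)\\\hline
\text{bottom}&(0,2,1,1)&(-1,0,1,0)&(1,2,1,0)\\
\text{neither}&(1,1,0,2)&(2,1,0,1)&(0,1,2,1)\\
\text{top}&(2,0,1,1)&(1,0,1,2)&(3,2,1,2)
\end{array}
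\]

Suppose that $a$ is not on the boundary. Then both edges $ab_\pm$ are inner, and mates play no part. Write $d=d(\cdot,E)$. In every row, the total contributions of $a$, $b_\pm$, $c$ and $c_\pm$ are
\[
(q+q^{-1})q^{d(a)},\qquad q^{d(b_\pm)},\qquad q^{d(c)}+q^{d(a)},\qquad q^{d(a)}
\]
respectively, as required.

Suppose that $a$ is on the boundary. Then $ab_+$ is inner, $b_-$ is the $\tau'$-mate of $a$, and $c_+$ is the $\tau$-mate of $a$. Only the first two rows occur. In both, the entry in the last column equals $d(\cdot,E)$ evaluated on $(b_-,c,b_+,a)$. This is again what is required.
\end{proof}

\begin{prop}\label{PTilt}
If $A$ is the alcove above the leading edge of $G_v^\tau$, then $G_v^\tau=\underline N_A$.
\end{prop}

\begin{proof}
We need only prove bar-invariance. We use induction on the height of the midpoint of the leading edge $E$. If the alcove below $E$ is $A_0$, then $G_v^\tau=E=A_0\theta_\tau$.

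Otherwise, that alcove lies above an inner edge $E'$, whose midpoint is lower than that of $E$ by $e/2$. Let $G'$ be the element with leading edge $E'$. Then $G'\theta_\tau$ is bar-invariant by induction, and it equals $E$ plus a combination of lower edges. A boundary vertex of type $\mathsf a$ has a $\tau'$-mate of type $\mathsf b$, so Lemma~\ref{LPivot} applies to $G'$. It shows that $G'\theta_\tau$ is $G_v^\tau$ plus a combination, with bar-invariant coefficients, of elements with lower leading edges. The result follows.
\end{proof}

Consider the block of a point $x$ on an edge $E$ of type $\tau$. By Proposition~\ref{PTilt}, its indecomposable tilting modules are modules $T_v$ whose characters are given by $G_v^\tau$ at $q=1$. Mates label the same module. The space $\sS_x(T_v)$ is one-dimensional for the four modules $T_v$ with $v\in R(E)$, and $\sS_x$ vanishes on all the other indecomposables. A subfunctor $W\subseteq\sS_x$ is thus determined by the marking
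\[
\beta_W(v)=[W;T_v]\qquad(v\in R(E)).
\]

\begin{lemma}\label{LDiamond}
Let $x\in E$, and let $u$ and $w$ be the bottom and top of $R(E)$.
\begin{enumerate}[(i)]
\item For all $W\subseteq\sS_x$ and $v\in R(E)$, we have $\beta_W(u)\ge\beta_W(v)\ge\beta_W(w)$.
\item There is a subfunctor whose marking is $1$ only at $u$, and one whose marking is $0$ only at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_u=T(x)$. So~\eqref{EHead} gives the first inequality, and $\sR_x$ is the first subfunctor in (ii).

The vertex $w$ is not on the boundary. Write $T_w=T(y)$. Then $y-w$ is a dominant weight in the usual sense, and $T_w$ is a summand of $\nabla(w)\otimes T(y-w+\rho)$. Hence $T_w$ is injective. The points labelling its $\nabla$-factors lie in the orbit of $y$ under the stabiliser of $w$, and $x$ is the lowest point of this orbit. Therefore $\nabla(x)$, and with it the simple head of $\Delta(x)$, embeds in $T_w$.

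By injectivity, for each non-zero $f\colon\Delta(x)\to T$ there is now a map $g\colon T\to T_w$ with $gf\ne0$. So every non-zero subfunctor contains $\sS_x(T_w)$. This is the second inequality.

Finally, consider the subfunctor generated by $\sS_x(T_w)$. Suppose that it is non-zero on an indecomposable $T$. Then some composite $T_w\to T\to T_w$ is non-zero on the line $\sS_x(T_w)$. This composite is not nilpotent, so it is invertible and $T\cong T_w$.
\end{proof}

\subsection{Proof of Theorem~\ref{TThree}}
Fix a tableau with path $\pi$. For $r\le s$, let $\Theta_{r,s}$ be the functor that, for $i=r+1,\dots,s$ in turn, tensors with $V$ and projects to the block of $\pi(i)$. Call a path $\sigma$ on $[r,s]$ \emph{parallel} if each $\sigma(i)$ is dominant and lies in the orbit of $\pi(i)$. By (T1), $\Theta_{r,s}$ sends $\chi(x)$ to the sum of $\chi(\sigma(s))$ over the parallel paths starting at $x$.

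Let $W\subseteq\sS_{\pi(s)}$, and let $T$ lie in the block of $\pi(r)$. The functor $\sS_x$ vanishes outside the block of $x$. Iterating~\eqref{EBranch} therefore gives
\begin{equation}\label{ETheta}
[W;\Theta_{r,s}T]=\sum_\sigma[\partial_\sigma W;T].
\end{equation}
Here $\sigma$ runs over the parallel paths ending at $\pi(s)$, and $\partial_\sigma$ is the corresponding composite of operators $\partial_j$. For the same reason,
\begin{equation}\label{ELocal}
(\partial_\sigma W)(T)\text{ depends only on the subspace }W(\Theta_{r,s}T).
\end{equation}
The points $x+\eps_i$ and $x+\eps_j$ lie in one orbit exactly when $x_i\equiv x_j\pmod e$, and likewise for $x-\eps_i$ and $x-\eps_j$. So parallel paths branch, in either direction, only by reflection in walls through the current point.

We show that the marking used by the rule at time $s$ is $\beta_{W_s}$, and that the rule accepts exactly the elements of $\cB(\la)$. The theorem then follows from Proposition~\ref{PBasic}.

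\smallskip\noindent\emph{Rule} (R1).
If $\pi(n)$ is a vertex, then $W_n=0$. If $\pi$ meets no wall, then $\Theta_{0,n}K=T(\pi(n))$, and~\eqref{ETheta} gives $[W_0;K]=1$. If $s=n$, then $W_n=\sR_{\pi(n)}$ has the stated marking.

Let $s<n$. On characters, $\Theta_{s,n}$ replaces each edge by its two adjacent alcoves. By Proposition~\ref{PTilt}, the module $\Theta_{s,n}T_v$ is therefore indecomposable, and it is labelled by a point in the alcove above the leading edge of $T_v$. Only one parallel path ends at $\pi(n)$. By~\eqref{ETheta}, we have $\beta_{W_s}(v)=1$ exactly when $v$ is the bottom of $R(E)$ and $\pi(n)$ is above $E$. If $\pi(n)$ is below $E$, this means that $W_s=\sS_{\pi(s)}$.

\smallskip
From now on, put $W=W_s$, $\beta=\beta_W$ and $\Theta=\Theta_{r,s}$. We write $T'_v$ for the indecomposable tilting modules in the block of $\pi(r)$, when this point lies on an edge.

\smallskip\noindent\emph{Rule} (R2).
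If $\pi(r)=v$ is a vertex, then $\Theta T(v)=T_v$ by characters. So $[W_r;T(v)]=\beta(v)$. The block of $v$ is semisimple, so $W_r=0$ if $\beta(v)=1$, and $W_r=\sS_v$ otherwise. If there is no earlier time on a wall, then $E$ is the inner edge of $A_0$ and $\Theta_{0,s}K=T_{(0,0)}$. Hence $[W_0;K]=\beta((0,0))$.

\smallskip\noindent\emph{Rule} (R3).
For a step along $E$, we have $\Theta T'_v=T_v$, and one parallel path ends at $\pi(s)$. For an excursion into an alcove, we have $\Theta T'_v=T_v^{\oplus2}$, and two parallel paths end at $\pi(s)$, both starting on $E$. Each summand in~\eqref{ETheta} is $0$ or $1$, so in both cases the marking is unchanged.

\smallskip\noindent\emph{Rule} (R4).
On characters, $\Theta$ acts as $\theta_\tau$ at $q=1$. So Lemma~\ref{LPivot} gives the decomposition of each $\Theta T'_v$. We use the notation of its proof.

Suppose that $a$ is on the boundary. Then $b=b_+$, $\bar b=b_-$ and $\bar c=c_+$. We have $T'_a=T'_{\bar b}$ and $T_{\bar c}=T_a$. Only one parallel path ends at $\pi(s)$, and~\eqref{ETheta} gives
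\[
\beta_{W_r}(a)=\beta(\bar b),\quad\beta_{W_r}(b)=\beta(b),\quad\beta_{W_r}(c)=\beta(c),\quad\beta_{W_r}(\bar c)=\beta(a).
\]

Suppose that $a$ is not on the boundary. Two parallel paths end at $\pi(s)$. They start on $ab_-$ and $ab_+$, and one of them is $\pi$. Let $\beta_-$ and $\beta_+$ be the markings of the resulting subfunctors. By~\eqref{ETheta},
\[
\beta_\pm(a)=\beta_\pm(c_\pm)=\beta(a),\qquad\beta_\pm(b_\pm)=\beta(b_\pm),\qquad\beta_-(c)+\beta_+(c)=\beta(a)+\beta(c).
\]
It remains to exclude the possibility that $\beta_-(c)=0$ and $\beta_+(c)=1$. In that case $\beta(a)\ne\beta(c)$.

The only summands of $\Theta T'_c$ on which $\sS_{\pi(s)}$ is non-zero are $T_a$ and $T_c$. By~\eqref{ELocal}, the numbers $\beta_\pm(c)$ do not change if we replace $W$ by another subfunctor with the same marks at $a$ and $c$. We now apply Lemma~\ref{LDiamond} in three cases.
\begin{itemize}
\item Let $E$ be horizontal. Then $a$ is the top of $R(ab_-)$ and the bottom of $R(ab_+)$. So $\beta_-(c)\ge\beta(a)\ge\beta_+(c)$.
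\item Let $a$ be the bottom of $R(E)$. Then $\beta(a)=1$ and $\beta(c)=0$, so we may assume that $\beta$ is $1$ only at $a$. As $c$ is the top of $R(ab_+)$, we get $\beta_+(c)\le\beta_+(b_+)=\beta(b_+)=0$.
\item Let $a$ be the top of $R(E)$. Then $\beta(a)=0$ and $\beta(c)=1$, so we may assume that $\beta$ is $0$ only at $a$. As $c$ is the bottom of $R(ab_-)$, we get $\beta_-(c)\ge\beta_-(b_-)=\beta(b_-)=1$.
\end{itemize}
Each case gives a contradiction, and the proof is complete.\qed

\section{Partitions with arbitrarily many columns}\label{SMany}

Let $\Gamma$ be a simple bipartite graph with ordered parts $P,Q$ and non-empty edge set $L$. Let $a_i\ge0$, for $i\in P\sqcup Q$, be integers with sum $|L|$. Put
\[
N(\Gamma,a)=\text{the coefficient of }\prod_iz_i^{a_i}\text{ in }\prod_{ij\in L}(z_i+z_j).
\]
This is the number of orientations of $\Gamma$ with in-degrees $a_i$. We first show that these numbers are hard to compute modulo $p$. We then find a weight space that detects whether $N(\Gamma,a)$ vanishes in $K$.

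\subsection{Counting orientations}

\begin{lemma}\label{LOrient}
Given a Boolean formula $\varphi$ and a prime $p$, one can construct, in time polynomial in $|\varphi|+\log p$, a pair $(\Gamma,a)$ with $N(\Gamma,a)\equiv\#\varphi\pmod p$.
\end{lemma}

\begin{proof}
The \emph{full coefficient} of a polynomial in a set $P$ of variables is the coefficient of their product. Consider a product $\prod_{j\in Q}\se_{b_j}(P_j)$ of elementary symmetric polynomials in subsets $P_j\subseteq P$, with $\sum b_j=|P|$. Join $j$ to the elements of $P_j$, and put $a_i=1$ for $i\in P$ and $a_j=|P_j|-b_j$ for $j\in Q$. Then the full coefficient is $N(\Gamma,a)$. So it suffices to construct such a product.

Satisfiability reduces parsimoniously to exact cover~\cite{HMRS}. That is, we can construct non-empty sets $X_1,\dots,X_m$, with union $C$, such that exactly $\#\varphi$ subfamilies partition $C$. Then $\#\varphi$ is the full coefficient of
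\[
\prod_{i=1}^m\Big(\prod_{c\in X_i}z_c+\prod_{c\in X_i}z_{c,i}\Big)\prod_{c\in C}\Big(\sum_{i\,:\,c\in X_i}z_{c,i}\Big).
\]
The degree of this polynomial equals its number of variables.

Write $F\leadsto G$ if $G$ is the coefficient in $F$ of the product of the new variables $x_r$. Replacing a factor $G$ by $F$ preserves the full coefficient. For linear forms $\ell_r,\ell,\ell'$ in the old variables, we have
\begin{align}
\prod_{r\in\Z/d\Z}(x_rz_r+x_{r+1}z'_r)&\leadsto\prod_rz_r+\prod_rz'_r,\label{EG1}\\
\se_2(x_1,\dots,x_4)\prod_{r=1}^4(x_r+\ell_r)&\leadsto\se_2(\ell_1,\dots,\ell_4),\label{EG2}\\
(\ell+x_1+x_2)(x_1+x_3)(x_2+x_3)(x_3+\ell')&\leadsto\ell+2\ell'.\label{EG3}
\end{align}
Each replacement keeps the degree equal to the number of variables.

By~\eqref{EG1}, we may assume that every non-linear factor has the form $\alpha\beta+\gamma\delta$ for variables $\alpha,\beta,\gamma,\delta$. Squares of variables do not affect the full coefficient, and
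\[
\alpha\beta+\gamma\delta\equiv\se_2(-\alpha,\ \beta,\ \alpha-\beta+\gamma,\ \alpha-\beta+\delta)\pmod{\alpha^2,\beta^2}.
\]
By~\eqref{EG2}, we may thus assume that every non-linear factor is $\se_2$ of four distinct variables. Now reduce the coefficients of the linear factors modulo $p$ into $[0,p-1]$. Applying~\eqref{EG3} $O(\log p)$ times to each linear factor makes all coefficients $0$ or $1$.
\end{proof}

\subsection{A word in a symmetric group}
Fix $(\Gamma,a)$. We call the elements of $P\sqcup Q\sqcup L$ \emph{classes}. A vertex $i$ has size $n_i=a_i+1$, and an edge $u$ has size $n_u=2$. Put $k=\sum_vn_v$. An ordering of the classes divides the \emph{positions} $1,\dots,k$ into consecutive intervals of these sizes. We use four orderings.

In ordering II we list, for each $i\in P$ in turn, the edges at $i$ in the order of their other endpoints, followed by $i$. These classes form a \emph{$P$-group}. We then list the elements of $Q$, each of which is a $P$-group on its own. Ordering III and the \emph{$Q$-groups} are defined by interchanging $P$ and $Q$. Orderings I and IV are obtained from II and III respectively by reversing the list of edges within each group.

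We define a word $\uw=\uw_1\uw_2\uw_3$ in $s_1,\dots,s_{k-1}$, some of whose letters are \emph{marked}. The letters are applied to the positions from left to right. In describing the positions of classes we ignore the marked letters, and we always preserve the order within each class.
\begin{itemize}
\item The word $\uw_2$ is a reduced word leading from II to III.
\item The word $\uw_3$ leads from III to IV. For each $Q$-group $u_1,\dots,u_d,j$, and for $m=d,d-1,\dots,1$, it contains a reduced word moving $u_m$ to the right past $u_d,\dots,u_{m+1}$. This is followed by one marked letter, which interchanges the last position of $u_m$ and the first position of $j$.
\item The word $\uw_1$ is the reverse of the analogous word leading from II to I.
\end{itemize}
Thus there is one marked letter for each incidence between an edge and a vertex.

Two classes in the same $P$-group or $Q$-group are not interchanged by $\uw_2$. Also, a $P$-group and a $Q$-group share at most one class. So no two classes are interchanged twice. Hence the unmarked letters form a reduced word for the permutation $w$ leading from I to IV.

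Let $B_v$ be the interval of the class $v$ in ordering I, and let $G=\prod_v\mathfrak S_{B_v}$. The length $l$ of $\uw$ is at most $\binom k2+k$. Since $k\ge4$, we have $k+l\le k^2$.

\begin{lemma}\label{LRigid}
The only subword of $\uw$ that carries each $B_v$ onto $w(B_v)$ is the one consisting of the unmarked letters.
\end{lemma}

\begin{proof}
Consider such a subword. Its first part preserves the intervals of the $P$-groups, and its last part preserves those of the $Q$-groups. So its middle part lies in the same double coset as $\uw_2$, with respect to the two corresponding Young subgroups. The permutation given by $\uw_2$ is increasing on each $P$-group, and its inverse is increasing on each $Q$-group. It is therefore the shortest element of this double coset, and the middle part is all of $\uw_2$.

A class is determined by its $P$-group and its $Q$-group. It follows that the first part leads from I to II class by class, and the last part leads from III to IV class by class. By symmetry, we need only treat the last part, within one $Q$-group $u_1,\dots,u_d,j$.

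The positions of $u_1$ are not involved until the final reduced word, and that word involves no position of $j$. Using the final marked letter would therefore put something from outside $u_1$ into the final interval of $u_1$. So this letter is omitted. The final reduced word must then carry $u_1$ past all the other edges, which requires all of its letters. We now discard $u_1$ and use induction on $d$.
\end{proof}

\subsection{Partitions and residue sequences}
Assume that $e>k^3$. We represent a partition $\nu$ with at most $k$ columns by \emph{beads} $b=1,\dots,k$, located at the integers $\nu'_b-b$. Adding a node to column $b$ advances bead $b$ by one. The content of that node is minus the new location of the bead.

If bead $b$ is located at $e(k-b)+r$ with $r\in[1,k^2]$, we say that it is at \emph{place} $r$. Any assignment of places to the beads gives a partition with distinct column lengths, which is thus $e$-restricted. By the \emph{move} $r$ we mean the residue $-r$. Adding a node of this residue takes one bead from place $r-1$ to place $r$.

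Put $f_v=l+\max w(B_v)$. We define three partitions.
\begin{itemize}
\item In $\kappa$, the beads in $B_v$ are at place $\min B_v$.
\item In $\la$, the beads in $B_v$ are at place $f_v$.
\item The partition $\mu$ is obtained from $\la$ by moving bead $\max B_v$ back one place, for each class with $n_v\ge2$.
\end{itemize}

Let $\bi^0$ be the ladder sequence of $\kappa$, which lists the residues of its nodes ladder by ladder. It satisfies $\Std(\kappa,\bi^0)\ne\varnothing$, and $\Std(\nu,\bi^0)\ne\varnothing$ implies $\nu\unrhd\kappa$. This is the transposed form of~\cite[Lemma 6.4]{LLT}. We continue $\bi^0$ with three stages of moves.
\begin{enumerate}[(a)]
\item For each class $v$, send one bead to place $\max B_v$, then one to place $\max B_v-1$, and so on. Afterwards each of the places $1,\dots,k$ holds one bead.
\item For $h=1,\dots,l$, perform the \emph{round} of moves $h+k,h+k-1,\dots,h+1$. If the $h$th letter of $\uw$ is $s_m$, then \emph{twisting} this round means interchanging the consecutive moves $h+m+1$ and $h+m$.
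\item For each class $v$, bring the beads at the places $l+w(B_v)$ to place $f_v$, nearest first. If $n_v\ge2$, postpone the last of these moves to the very end of the sequence.
\end{enumerate}
Let $\bi$ be the resulting sequence with all rounds twisted. Let $\bj$ be the sequence with only the rounds of unmarked letters twisted. Let $\bj'$ be $\bj$ with the postponed moves deleted.

Starting from $\kappa$, stage (a) involves the choice of an element $g\in G$, which sends bead $b$ to place $g(b)$. An untwisted round advances every bead by one place. In a twisted round, two beads come to share a place, and either may leave it. So this round advances the beads after permuting them by $1$ or by $s_m$. Stage (c) involves no choice. A way of following the moves is thus given by $g$ and a subword of the twisted letters.

\begin{lemma}\label{LTableaux}
\begin{enumerate}[(i)]
\item Every tableau in $\Std(\la,\bi)$ or $\Std(\la,\bj)$ passes through $\kappa$, and its subword consists of the unmarked letters. Both sets are thereby in bijection with $\Std(\kappa,\bi^0)\times G$.
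\item $1_{\bj'}D^\mu\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a tableau as in (i), or a tableau in $\Std(\nu,\bj')$ with $\nu\unlhd\mu$. It has at most $k$ columns. Let $\kappa^*\unrhd\kappa$ be its shape at the end of $\bi^0$. Since $\kappa^*$ and $\kappa$ are reached by the same residue sequence, the beads of $\kappa^*$ are located at $em_b+r_b$, where $(r_b)$ is a rearrangement of the places of $\kappa$. The later moves do not change the $m_b$.

We compare partial sums of bead locations, using $e>k^3$. The relation $\kappa^*\unrhd\kappa$ gives $\sum_{b\le c}m_b\le\sum_{b\le c}(k-b)$ for all $c$. The condition on the final shape gives the reverse inequalities. So $m_b=k-b$ for all $b$. The places of $\kappa$ are weakly increasing in $b$, and so $\kappa^*\unrhd\kappa$ now forces $\kappa^*=\kappa$. Part (i) follows from Lemma~\ref{LRigid}.

For the sequence $\bj'$, bead $b$ finishes at place $F(w'g(b))$. Here $F$ is a fixed weakly increasing function, $g\in G$, and $w'\le w$ in the Bruhat order. Let $g_0$ be the longest element of $G$. The choice $w'=w$, $g=g_0$ gives the shape $\mu$. As $w$ is increasing on each $B_v$, we always have $w'g\le wg_0$. By the tableau criterion for the Bruhat order,
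\[
\sum_{b\le c}F(w'g(b))\le\sum_{b\le c}F(wg_0(b))\quad\text{for all }c.
\]
This says that $\nu\unrhd\mu$. Hence $1_{\bj'}S^\mu\ne0$, whereas $1_{\bj'}S^\nu=0$ for all $\nu\lhd\mu$. This proves (ii).
\end{proof}

\subsection{The weight space}
By Lemma~\ref{LTableaux}(i), each step $r$ of $\bj$ after $\bi^0$ belongs to a \emph{track} $m(r)\in[1,k]$. By this we mean that, in every tableau in $\Std(\la,\bj)$, step $r$ moves the bead $g^{-1}(m(r))$.

\begin{lemma}\label{LRelations}
There are operators $Y_1,\dots,Y_k$ on $1_{\bj}S^\la$ such that $y_r$ acts as $Y_{m(r)}$ for each of these steps $r$. For every class $v$, the elementary symmetric polynomials of positive degree in $\{Y_m\mid m\in B_v\}$ are zero.
\end{lemma}

\begin{proof}
Consider the Hecke algebra over $K[[h]]$ with parameter $\hat\xi=\xi+h$, and put $[c]=(\hat\xi^c-1)/(\hat\xi-1)$. Over $K((h))$, the Specht module has a seminormal basis $\{f_\mt\}$. The Jucys--Murphy element $L_r$ acts on $f_\mt$ by $[c]$, where $c$ is the content of the node containing $r$; see~\cite[Chapter 3]{M99}. The space $1_{\bj}S^\la$ is a simultaneous generalised eigenspace of the $L_r$. By Hensel's lemma, it is the reduction of a lattice, stable under the $L_r$, in the span of the $f_\mt$ with $\mt\in\Std(\la,\bj)$.

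If step $r$ is the move $c$, put $\hat y_r=\hat\xi^{\,c}(L_r-[-c])$. By the definition of $y_r$ in~\cite{BK09}, this reduces to $y_r$ if $\xi=1$, and to $(1-\xi)^{-1}y_r$ otherwise. If step $r$ of $\mt$ moves bead $b$, then
\[
\hat y_rf_\mt=[-e(k-b)]f_\mt.
\]
Hence $\hat y_r$ depends only on the track of $r$. On each $f_\mt$, the tracks in $B_v$ have the eigenvalues $[-e(k-b)]$, for $b\in B_v$, in some order. These scalars are divisible by $h$, so the second assertion follows on reduction.
\end{proof}

Put $z_v=Y_{\min B_v}$. Lemma~\ref{LRelations} implies that $z_v^{n_v}=0$ for every class $v$, and that $Y_{\max B_u}=-z_u$ for every edge $u$.

\begin{lemma}\label{LTop}
The operator $\prod_vz_v^{n_v-1}$ is non-zero on $1_{\bj}D^\la$.
\end{lemma}

\begin{proof}
We use the modular branching rule in the following form; see~\cite{B98}, \cite[\S11.2]{K05} and~\cite[Proposition 5.20]{CR}. Suppose that an $e$-restricted partition $\nu$ of $n$ has $d>0$ removable nodes of residue $i$ and no addable node of residue $i$. Then the $i$-restriction $e_iD^\nu$ has simple socle $D^{\nu\setminus A}$, where $A$ is the highest removable $i$-node, and $y_n^{d-1}$ is a non-zero endomorphism of $e_iD^\nu$. In particular, the image of $y_n^{d-1}$ contains $D^{\nu\setminus A}$.

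We apply this to the postponed moves, starting with the last. The postponed move of the class $v$ is $f_v$, and it belongs to the track $\min B_v$. When we reach it, there are $n_v$ beads at place $f_v$ and none at place $f_v-1$. The addable node $(1,k+1)$ has a different residue, because $0<k+f_v<e$. So the rule applies with $d=n_v$, and $A$ lies in column $\max B_v$.

It follows that the image of the corresponding product of powers of the $y_r$, on the iterated restriction of $D^\la$, contains $D^\mu$. We now apply $1_{\bj'}$ and use Lemma~\ref{LTableaux}(ii).
\end{proof}

\begin{prop}\label{PDetect}
Over any field $K$, and for $e>k^3$, we have $1_{\bi}D^\la\ne0$ if and only if $N(\Gamma,a)\ne0$ in $K$.
\end{prop}

\begin{proof}
We have $\bi=\sigma\bj$, where $\sigma$ is a product of disjoint transpositions $s_r$, one for each marked letter. By Lemma~\ref{LTableaux}(i), the map $\mt\mapsto\sigma\mt$ is a bijection from $\Std(\la,\bj)$ to $\Std(\la,\bi)$.

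Consider the marked letter for an edge $u$ and a vertex $i$. In $\bj$, step $r$ belongs to the track $\min B_i$, and step $r+1$ belongs to the track $\max B_u$. Since $B_u$ precedes $B_i$, the entry $r$ lies in a higher row of $\mt$ than $r+1$. Hence $\ell(d(\sigma\mt))=\ell(\sigma)+\ell(d(\mt))$, and $\psi_\sigma v^\mt=v^{\sigma\mt}$ for a suitable choice of reduced expressions. Therefore
\[
1_{\bi}S^\la=\psi_\sigma1_{\bj}S^\la.
\]

The residues of steps $r$ and $r+1$ are adjacent, and $e>2$. So the KLR relations give $\psi_r^21_{\bj}=\pm(y_r-y_{r+1})1_{\bj}$, which acts as $\pm(z_i+z_u)$. For $x,x'\in1_{\bj}S^\la$, we obtain
\[
\langle\psi_\sigma x,\psi_\sigma x'\rangle=\pm\langle\Pi x,x'\rangle,\qquad\text{where }\ \Pi=\prod_{u=ij\in L}(z_i+z_u)(z_j+z_u).
\]
Thus $1_{\bi}D^\la\ne0$ exactly when $\Pi$ is non-zero on $1_{\bj}D^\la$.

The degree of $\Pi$ is $2|L|=\sum_v(n_v-1)$, and $z_v^{n_v}=0$ for all $v$. So only the monomial $\prod_vz_v^{n_v-1}$ survives. The coefficient of $z_u$ in $(z_i+z_u)(z_j+z_u)$ is $z_i+z_j$, whence
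\[
\Pi=N(\Gamma,a)\prod_vz_v^{n_v-1}.
\]
The result follows from Lemma~\ref{LTop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THard}]
Apply Proposition~\ref{PDetect} to the pair $(\Gamma,a)$ of Lemma~\ref{LOrient}. The number $k=|P|+|Q|+3|L|$ is polynomially bounded in $|\varphi|+\log p$. We have $|\la|=O(ek^2)$, and $\la$ and $\bi$ can be constructed in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CHard}]
If a function lies in $\#\mathsf P$, then its non-vanishing is a property in $\mathsf{NP}$.

(i) Let $\varphi$ have $m$ variables. For each $r\ge0$ there is a formula $\varphi_r$, of size polynomial in $|\varphi|+\log(r+1)$, with $\#\varphi_r=\#\varphi+r$. Choose $M$, polynomially bounded in $|\varphi|$, so large that $[M,2M]$ contains at least $m+1$ primes and
\[
M\ge f(|\varphi_r|+\log p)\quad\text{whenever }0\le r<p\le2M.
\]
This is possible because the right-hand side is polynomially bounded in $|\varphi|+\log M$.

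Let $0\le N\le2^m$. The product of the primes in $[M,2M]$ exceeds $2^m$. So $\#\varphi=N$ if and only if $p\nmid\#\varphi_r$ for every prime $p\in[M,2M]$ and every $r\in[0,p-1]$ with $p\nmid N+r$. By Theorem~\ref{THard} with $e=p$, each of these polynomially many conditions has a polynomial-size certificate. An $\mathsf{NP}$ machine can therefore guess and verify the answers of a $\#\mathsf P$ oracle, and $\mathsf P^{\#\mathsf P}=\mathsf{NP}$. The polynomial hierarchy $\mathsf{PH}$ is contained in $\mathsf P^{\#\mathsf P}$ by Toda's theorem.

(ii) Apply Theorem~\ref{THard} with the least admissible $e$ coprime to $p$. It shows that the $\mathsf{Mod}_p\mathsf P$-complete language $\{\varphi\mid p\nmid\#\varphi\}$ lies in $\mathsf{NP}$. By~\cite{TO}, we have $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{Mod}_p\mathsf P$. Hence $\mathsf{PH}\subseteq\mathsf{BP}\cdot\mathsf{NP}=\mathsf{AM}\subseteq\Pi_2^{\mathsf P}$.

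Finally, given a test as in the last assertion, $\dim1_{\bi}D^\la$ would count the tableaux in $\Std(\la,\bi)$ that pass the test. This would be a function in $\#\mathsf P$.
\end{proof}

\end{document}
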